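\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\begin{document}

\title[Complexity and conic fibrations in arbitrary index]{Birational complexity and conic fibrations in arbitrary index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14E05, 14E30; Secondary 14E08, 14J45.}

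\begin{abstract}
Let $(X,B)$ be a log Calabi--Yau pair of dimension $n$ and birational complexity $c$. In index one, Moraga found a tower of Mori fiber spaces, birational to $X$, that contains at least $n-c$ conic fibrations. We prove that, in any index, $X$ admits a birational tower of Mori fiber spaces that ends with at least $n-\frac{18}{13}c$ conic fibrations. This bound is attained by rationally connected pairs of arbitrarily large complexity, so the count $n-c$ does not extend to higher index. In index one, we show that the $n-c$ conic fibrations can be placed at the end of the tower.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Write $|B|$ for the sum of the coefficients of a divisor $B$. An $n$-dimensional log Calabi--Yau pair $(X,B)$ has complexity $c(X,B)=n+\dim\Cl(X)_\qq-|B|$. Brown, McKernan, Svaldi, and Zong proved that this number is non-negative, and that $X$ is toric when it is less than one~\cite{BMSZ18}. Its infimum over crepant birational models is the birational complexity $c_{\rm bir}(X,B)$ of Mauri and Moraga~\cite{MM24}. Moraga proved a structure theorem for all values of this invariant~\cite[Theorem 1.2]{Mor24a}: if $(X,B)$ has index one, then some crepant birational model carries a tower of Mori fiber spaces with at least $n-c_{\rm bir}(X,B)$ conic fibrations. The hypothesis on the index forces $B$ to be reduced. For fractional boundaries, the comparable results that we know of require complexity less than two~\cite{BMSZ18,EF24,ELY25}. In this article, we remove the hypothesis on the index and determine the optimal number of conic fibrations.

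We state our results for the fine birational complexity $\bar c_{\rm bir}$ (Definition~\ref{def:comp}). Since $\bar c_{\rm bir}\leq c_{\rm bir}$, our lower bounds also hold with $c_{\rm bir}$ in its place.

\subsection{Conic fibrations in arbitrary index}
A pair of higher index may be its own only crepant model (Example~\ref{ex:terminal}). Thus, the problem must be posed for the birational class of $X$. An \emph{RC fibration} is a dominant rational map whose general fiber, on a resolution, is rationally connected. A \emph{birational tower} is a sequence of rational maps $X\dashrightarrow X_1\dashrightarrow\dots\dashrightarrow X_r$, each of which is birationally equivalent to a Mori fiber space. Its steps of relative dimension one are its \emph{conic fibrations}. The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $(X,B)$ be a log Calabi--Yau pair of dimension $n$, and let $c=\bar c_{\rm bir}(X,B)$. Let $W$ be the base of the maximal rationally connected fibration of $X$. Then, there is an RC fibration
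\[
X\dashrightarrow W\times(\pp^1)^k
\]
whose general fiber has dimension at most $\frac{18}{13}(c-\dim W)$. In particular, $X$ admits a birational tower that ends with at least $n-\frac{18}{13}c$ conic fibrations.
\end{theorem}

The number $n-c$ survives if we count all the steps of the tower.

\begin{theorem}\label{thm:length}
Let $(X,B)$ be a log Calabi--Yau pair of dimension $n$. Then, $X$ admits a birational tower of at least $n-\bar c_{\rm bir}(X,B)$ Mori fiber spaces.
\end{theorem}

\subsection{Optimality of the bound}
It is natural to hope for $n-c$ conic fibrations in every index, at least after rounding down. This is false: the bound of Theorem~\ref{thm:main} is attained.

\begin{theorem}\label{thm:sharp}
Let $k$ and $m$ be positive integers. There is a rationally connected log Calabi--Yau pair $(X,B)$ of dimension $n=k+3m$, with coefficients in $\{\frac56,1\}$, satisfying the following:
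\begin{enumerate}
\item we have $c:=c(X,B)=c_{\rm bir}(X,B)=\bar c_{\rm bir}(X,B)=\frac{13}{6}m$, and
\item every birational tower for $X$ has at most $k=n-\frac{18}{13}c$ conic fibrations.
\end{enumerate}
\end{theorem}

Hence, no bound of the form $n-\lambda c-\mu$ with $\lambda<\frac{18}{13}$ holds, even for standard coefficients and wherever the conic fibrations are placed.

\subsection{Pairs of index one}
The closing question of~\cite{Mor24a} asks where the $n-c$ conic fibrations can sit in the tower. In index one, they can always come last.

\begin{theorem}\label{thm:one}
Let $(X,B)$ be a log Calabi--Yau pair of dimension $n$ and index one, and let $c=\bar c_{\rm bir}(X,B)$. Then, some crepant birational model of $(X,B)$ carries a tower of Mori fiber spaces whose last $n-c$ morphisms are strict conic fibrations. If $(X,B)$ has coregularity zero, these can be taken to be the projections $(\pp^1)^{n-c}\to\dots\to\pp^1\to\Spec\cc$.
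\end{theorem}

A crepant contraction onto a toric pair of dimension $n-c$ was constructed by Moraga for threefolds of coregularity zero~\cite{Mor24b}. In all dimensions, it follows from Zhu's work on quasi-Albanese morphisms~\cite{Zhu25}. Theorem~\ref{thm:one} adds the tower, and its proof relies on~\cite{Zhu25} and~\cite{KX16}.

\subsection{Outline of the proofs}
By induction, Theorem~\ref{thm:main} reduces to Fano varieties of Picard rank one over non-closed fields. If $|B|\geq2$, we alternate changes of the boundary with two-ray games until a fibration appears, without increasing the complexity. For threefolds, we show that $|B|>\frac{11}{6}$ is already enough. Thus, an indecomposable threefold has complexity at least $\frac{13}{6}$, which explains the constant. The passage to the Cox ring in this step comes from~\cite{BMSZ18,ELY25}, and our use of the two-ray game builds on~\cite{MM24}.

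For Theorem~\ref{thm:sharp}, we stack highly twisted families of one Fano threefold. The principle that twisting forces rigidity goes back to Sarkisov and Pukhlikov (see~\cite{Puk15}). We control Sarkisov links through the boundedness of Fano varieties, an idea of Blanc, Lamy, and Zimmermann~\cite{BLZ21}. We detect the twisting with intermediate Jacobians~\cite{CG72}, using automorphisms as in~\cite{Bea12}.

\section{Preliminaries}

We work over $\cc$, with $\qq$-boundaries. A log Calabi--Yau pair is a projective lc pair with $K_X+B\sim_\qq0$. We follow~\cite{KM98,Kol13} for pairs and~\cite{BZ16} for generalized pairs. Mori fiber spaces have $\qq$-factorial klt total space. A Mori fiber space of relative dimension one is a \emph{strict conic fibration} if the reduced part of the induced boundary has two disjoint horizontal components~\cite{Mor24a}.

The letter $K$ denotes a finitely generated extension of $\cc$. Varieties over $K$ are geometrically integral. Prime divisors, class groups, and $\qq$-factoriality are taken over $K$. The minimal model program of~\cite{BCHM10} applies over $K$, after spreading out.

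\subsection{Fibrations}
We will use the following standard facts.
\begin{enumerate}
\item[(F1)] Compositions of RC fibrations are RC fibrations~\cite{GHS03}. Mori fiber spaces are RC fibrations. Conversely, the relative MMP factors every RC fibration into a birational tower.
\item[(F2)] Let $V\dashrightarrow Y$ be a dominant map whose general fibers have uniruled components. Let $D$ be a prime divisor over $V$ that does not dominate $Y$. On suitable models, $D$ maps onto a prime divisor $P$ of $Y$, and the general fibers of $D\to P$ have uniruled components (\cite[Lemma 2.45]{KM98} and~\cite[IV.1.8]{Kol96}).
\item[(F3)] Let $(X,B,\mathbf M)$ be a generalized log Calabi--Yau pair and $X\to Z$ be a contraction. The canonical bundle formula induces a generalized log Calabi--Yau pair $(Z,B_Z,\mathbf N)$~\cite{Fil20}. Its formation commutes with field extension, so this also holds over $K$.
\item[(F4)] Varieties of Fano type are Mori dream spaces~\cite{BCHM10}. The Fano type property is preserved by contractions, by birational contractions, and by extracting lc places of a log Calabi--Yau pair~\cite[Lemmas 2.8 and 2.9]{MM24}. The same holds over a base.
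\end{enumerate}

\subsection{Complexity measures}
In this subsection, we introduce a variant of the complexity that behaves well in Mori fiber spaces.

\begin{definition}\label{def:comp}
Let $B$ be a boundary on an $n$-dimensional normal projective variety $X$. A \emph{weighted decomposition} $\Sigma$ of $B$ is a finite, possibly empty, collection of numbers $b_j>0$ and non-zero effective $\qq$-divisors $D_j$ with $\sum b_j(D_j)_{\rm red}\leq B$. We set
\[
\gamma(\Sigma)=\sum b_j-\dim\langle D_j\rangle,\qquad \gamma(X,B)=\sup_\Sigma\gamma(\Sigma),
\]
where the span is taken in $\Cl(X)_\qq$. The \emph{fine complexity} $\bar c(X,B)$ is the infimum of $n-\gamma(\Sigma)$ over those $\Sigma$ for which the $D_j$ are integral and $\sum b_jD_j\leq B$. Thus,
\[
n-\gamma(X,B)\leq\bar c(X,B)\leq c(X,B).
\]
The infimum of $\bar c$ over crepant birational models with effective boundary is $\bar c_{\rm bir}(X,B)$.
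\end{definition}

\begin{lemma}\label{lem:gamma}
Let $(X,B,\mathbf M)$ be a generalized log Calabi--Yau pair over $K$.
\begin{enumerate}
\item The number $\gamma(X,B)$ does not decrease under dlt modifications, extractions of lc places, flips, or extremal divisorial contractions.
\item If $\pi\colon X\to Z$ is a Mori fiber space with generic fiber $F$, then $\gamma(X,B)\leq\gamma(Z,B_Z)+\gamma(F,B|_F)$.
\item If $\dim\Cl(X)_\qq=1$, then $\gamma(X,B)=\max\{0,|B|-1\}$.
\item If $B$ is reduced, then $\gamma(X,B)=\dim X-\bar c(X,B)$ is the rank of the group $\mathcal O(X\setminus B)^*/K^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a weighted decomposition $\Sigma$.

(1) If $r$ divisors of coefficient one are extracted, we add them with weight one to the strict transforms of the $D_j$. The dimension of the span grows by at most $r$. Flips change nothing. If a prime divisor $E$ is contracted, we push $\Sigma$ forward and discard the $D_j$ supported on $E$. Their total weight is at most one, and if there are any, the dimension of the span drops by one.

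(2) Every vertical prime divisor $Q$ satisfies $eQ=\pi^*P$ for some prime divisor $P$ and integer $e\geq1$. If $Q$ has coefficient $b$ in $B$, then $P$ has coefficient at least $1-(1-b)/e\geq b$ in $B_Z$. So, the vertical $D_j$ are the pull-backs of a weighted decomposition of $B_Z$. The other $D_j$ restrict to a weighted decomposition of $B|_F$. The inequality follows because $\pi^*$ is injective on $\Cl(Z)_\qq$ and its image restricts to zero on $F$.

(3) This is immediate from the definition.

(4) Let $k$ be the rank of the group of units, i.e., the dimension of the space of relations in $\Cl(X)_\qq$ among the components of $B$. The decomposition into prime components has $\gamma=k$. Let $V$ be the span of the $D_j$ in the space of $\qq$-divisors. Choose $\dim V$ components of $B$ such that no non-zero element of $V$ has coefficient zero along all of them. Each $D_j$ contains one of these components. Hence, $\sum b_j\leq\dim V\leq\dim\langle D_j\rangle+k$.
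\end{proof}

\subsection{Units and towers}

\begin{lemma}\label{lem:graph}
Let $(X,B)$ be a log Calabi--Yau pair over $K$, and let $u_1,\dots,u_k$ be units on $X\setminus\lfloor B\rfloor$. There is a $\qq$-factorial dlt modification on which each $u_i$ is a morphism to $\pp^1$.
\end{lemma}

\begin{proof}
We treat one unit $u$ at a time, and we may assume that $(X,B)$ is $\qq$-factorial and dlt. The normalized graph of $u$ has fibers of dimension at most one over $X$. So, each of its exceptional divisors lies over a codimension two component of the intersection of two components of $\lfloor B\rfloor$. The pair is snc at the generic point of such a center~\cite[Theorem 4.16]{Kol13}. There, $u$ is a unit times $x^a/y^b$, where $xy=0$ defines $B$. Thus, the graph is a weighted blow-up and only extracts lc places. We take a $\qq$-factorial dlt modification of the graph.
\end{proof}

\begin{lemma}\label{lem:tower}
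Let $X\to S$ be a contraction of Fano type over $\cc$, with $X$ $\qq$-factorial. Let $S'\to S$ be a small $\qq$-factorialization. There is a birational contraction $X\dashrightarrow X_0$ over $S$ and a tower of Mori fiber spaces $X_0\to\dots\to X_r=S'$.
\end{lemma}

\begin{proof}
If $\dim X=\dim S$, take $X_0=S'$. Otherwise, the MMP over $S$ ends with a Mori fiber space $X'\to Z$. By induction, there is a birational contraction $Z\dashrightarrow Z_0$ to a variety with such a tower. By~\cite[Lemma 2.11]{MM24}, it lifts to a birational contraction $X'\dashrightarrow X_0$ for which $X_0\to Z_0$ is a Mori fiber space.
\end{proof}

\section{Fano varieties of Picard rank one}

In this section, $X$ is a $\qq$-factorial klt Fano variety of Picard rank one over $K$. A component of a boundary is \emph{fractional} if its coefficient is less than one.

\subsection{Producing a fibration}

\begin{proposition}\label{prop:fibration}
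Assume that $\dim X\geq2$ and that $(X,B)$ is log Calabi--Yau with $|B|\geq2$. Then, there is a log Calabi--Yau pair $(X',B')$ such that $X'$ is birational to $X$, $X'$ is a Mori fiber space over a positive-dimensional base, and $\gamma(X',B')\geq|B|-1$.
\end{proposition}

\begin{proof}
Assume that there is no such pair. Call a log Calabi--Yau pair $(Y,\Delta)$ \emph{admissible} if $Y$ is a $\qq$-factorial klt Fano variety of Picard rank one, $Y$ is birational to $X$, and $|\Delta|\geq|B|$. We reach a contradiction in four steps.

\medskip
\textit{Step 1:} For every admissible pair, $\lfloor\Delta\rfloor$ has at most one component.

Otherwise, $Y\setminus\lfloor\Delta\rfloor$ has a non-constant unit. By Lemma~\ref{lem:graph}, some dlt modification of $(Y,\Delta)$ has a contraction onto a curve. This modification is of Fano type, so its MMP over the curve ends with a Mori fiber space. By Lemma~\ref{lem:gamma}, this contradicts our assumption.

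\medskip
\textit{Step 2:} Let $E_v$ be an exceptional lc place of an admissible pair $(Y,\Delta)$. We construct a crepant admissible model $(Y_v,\Delta_v)$ whose prime divisors are those of $Y$, with one divisor $G$ replaced by $E_v$.

Extract $E_v$. This gives a $\qq$-factorial variety of Fano type and Picard rank two. The $(-E_v)$-MMP on it does not contract $E_v$, and ends with a Mori fiber space $Y_v$. By our assumption and Lemma~\ref{lem:gamma}, the base is a point. Hence, exactly one divisor $G$ is contracted, and
\[
|\Delta_v|=|\Delta|+1-\operatorname{coeff}_G\Delta\geq|\Delta|.
\]
The number of fractional components does not increase. If $\lfloor\Delta\rfloor\neq0$, then $G=\lfloor\Delta\rfloor$ by Step 1.

\medskip
\textit{Step 3:} Choose an admissible pair $(Y,\Delta)$ with the least number of fractional components. We show that we may assume $\lfloor\Delta\rfloor\neq0$.

As $|\Delta|\geq2$, Step 1 provides two fractional components $D_1$ and $D_2$. Number them so that $D_2\sim_\qq\lambda D_1$ with $\lambda\geq1$. If the pair is klt, we replace $\Delta$ with $\Delta+t(\lambda D_1-D_2)$ and increase $t$ from zero. This does not decrease $|\Delta|$. By minimality, the pair ceases to be klt before $D_2$ disappears. So, we may assume that $(Y,\Delta)$ has an lc place. If it is exceptional, we apply Step 2.

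\medskip
\textit{Step 4:} We derive the contradiction.

Write $\Delta=E+b_1D_1+b_2D_2+R$, where $D_1$ and $D_2$ are fractional components not contained in $R$. Choose $f_i\in K(Y)^*\otimes\qq$ with $\ddiv f_i=D_i-d_iE$, and number them so that $d_1\leq d_2$. For $\beta\in\qq^2$, set $\Delta_\beta=\Delta+\sum(\beta_i-b_i)\ddiv f_i$. The sub-pair $(Y,\Delta_\beta)$ has log discrepancies
\[
a_\beta(v)=a_v(Y,\Delta)-\sum(\beta_i-b_i)v(f_i).
\]
Fix a log resolution of $(Y,\Delta)$. Let $\mathcal V$ be the finite set consisting of its exceptional divisors and the components of $\Delta$. Then, $(Y,\Delta_\beta)$ is sub-lc if and only if $a_\beta\geq0$ on $\mathcal V$.

Say that $(\beta,v)\in\qq^2\times\mathcal V$ is \emph{realized} if $(Y,\Delta_\beta)$ is crepant birational to an admissible pair
\[
(Y_v,\;E_v+\beta_1D_1+\beta_2D_2+R),
\]
where the prime divisors of $Y_v$ are those of $Y$ with $E$ replaced by $E_v$. In this case, $0<\beta_i<1$ by Step 1 and minimality. Moreover, $d_i(v):=-v(f_i)$ is positive, since $D_i\sim_\qq d_i(v)E_v$ on $Y_v$.

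The pair $((b_1,b_2),E)$ is realized. Choose a realized $(\beta,v)$ for which $\lambda=d_2(v)/d_1(v)$ is maximal, so $\lambda\geq1$. Put $\beta(t)=\beta+t(\lambda,-1)$. Then, $a_{\beta(t)}(v)=0$ for all $t$. Let $t_0\geq0$ be the largest number such that $\beta_2(t_0)\geq0$ and $a_{\beta(t_0)}\geq0$ on $\mathcal V$. It is rational. As $\lambda\geq1$, the pair $(\beta(t_0),v)$ is realized, and hence $\beta_2(t_0)>0$. By the maximality of $t_0$, there is $v'\in\mathcal V$ with
\[
a_{\beta(t_0)}(v')=0\qquad\text{and}\qquad\lambda v'(f_1)>v'(f_2).
\]
In particular, $v'\neq v$, so $v'$ is exceptional over $Y_v$. By Step 2, $(\beta(t_0),v')$ is realized. The displayed inequality now reads $d_2(v')>\lambda d_1(v')$, contradicting the choice of $\lambda$.
\end{proof}

\subsection{A gap for surfaces and threefolds}
We define
\[
\theta(1)=0,\qquad\theta(2)=\tfrac12,\qquad\theta(3)=\tfrac56,\qquad\theta(d)=1\ \text{ for }d\geq4.
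\]
Note that $\theta(d)\leq\frac5{18}d$ for every $d$.

\begin{lemma}\label{lem:gap}
Let $d\in\{2,3\}$. Let $(Y;o)$ be a Gorenstein canonical singularity of dimension $d+1$, with maximal ideal $\mm$, over an algebraically closed field of characteristic zero. If $\lct(\mm)>1+\theta(d)$, then $\lct(\mm)\geq2$.
\end{lemma}

\begin{proof}
Choose $b\in(\theta(d),1)$ with $1+b\leq\lct(\mm)$. Let $H$ and $H'$ be general hyperplane sections through $o$, and let $S=H\cap H'$. By Bertini's theorem on a log resolution of $\mm$, the pair $(Y,H)$ is plt and $(Y,H+bH')$ is lc. So, $H$ is Gorenstein canonical and $(H,bS)$ is lc. It suffices to show that $(H,S)$ is lc. Indeed, inversion of adjunction~\cite{Kaw07} then shows that $(Y,H+H')$ is lc, which gives $\lct(\mm)\geq2$.

Let $d=2$. Then, $H$ is smooth or Du Val. Its minimal resolution is crepant, and the pull-back of $S$ to it has snc support. As $b>\frac12$, this pull-back is reduced. Hence, $(H,S)$ is lc.

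Let $d=3$. The surface $S$ is normal, and it is enough to show that it is lc. We may assume that it is neither smooth nor Du Val. By Reid's theorem (\cite[Corollary 2.10 and Theorem 2.11]{Rei80}, \cite[Theorem 5.35]{KM98}), there is a crepant morphism $\pi\colon\widetilde H\to H$ from a canonical threefold, of one of the following types:
\begin{enumerate}
\item[(i)] the blow-up of $\mm\mathcal O_H$;
\item[(ii)] the $(2,1,1,1)$-weighted blow-up of $x^2+g(y,z,t)=0$, with $\operatorname{ord}g\geq4$;
\item[(iii)] the $(3,2,1,1)$-weighted blow-up of $x^2+y^3+yg(z,t)+h(z,t)=0$, with $\operatorname{ord}g\geq4$ and $\operatorname{ord}h\geq6$.
\end{enumerate}
Write $\pi^*S=\widetilde S+E$, with $E$ exceptional. In cases (i) and (ii), $\widetilde S$ is a general member of a free linear system. In case (iii), the only base point is the point $z=t=0$ of $E$. There, $\widetilde H$ is smooth and $\widetilde S+E$ is snc. In all cases, Bertini's theorem shows that $\widetilde S$ is a canonical surface and that $(\widetilde S,bC)$ is lc, where $C=E|_{\widetilde S}$ is an effective Cartier divisor. By adjunction, $K_{\widetilde S}+C=\pi^*K_S$.

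On a smooth surface, an effective integral divisor has no log canonical threshold in $(\frac56,1)$. Indeed, a point of multiplicity at least three gives a threshold at most $\frac23$, and a double point $x^2=y^r$ with $3\leq r\leq\infty$ gives $\frac12+\frac1r$. Applying this to the minimal resolution of $\widetilde S$, we find that $(\widetilde S,C)$ is lc. Hence, $S$ is lc.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $d=\dim X\in\{2,3\}$. Assume that $(X,B)$ is lc, that $-(K_X+B)$ is nef, and that $|B|>1+\theta(d)$. Then, there is an lc pair $(X,B')$ over $K$ with $-(K_X+B')$ nef and $|B'|\geq2$.
\end{proposition}

\begin{proof}
The group $\Cl(X)$ embeds in $\Cl(X_{\bar K})$, so it is finitely generated. Write it as the direct sum of $\zz L$, with $L$ ample, and finite cyclic groups. The torsion summands define a geometrically connected abelian cover $\widetilde X\to X$, \'etale in codimension one. Consider the Cox ring
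\[
R=\bigoplus_{j\geq0}H^0(\widetilde X,jL)=\bigoplus_{[D]\in\Cl(X)}H^0(X,D).
\]
Let $Y=\Spec R$, with vertex $o$ and maximal ideal $\mm$. Over the smooth locus of $X$, the projection $Y\setminus\{o\}\to X$ is a torsor under a diagonalizable group. Each non-zero effective Weil divisor $D$ on $X$ pulls back to the divisor of a homogeneous element $f_D\in\mm$, and every non-zero homogeneous element of $\mm$ arises in this way. In particular, $K_Y\sim0$.

If $NL$ is very ample, then $Y$ is finite and \'etale in codimension one over the affine cone of $(X,NL)$. By~\cite[Lemma 3.1]{Kol13}, $Y$ is klt, hence Gorenstein canonical. By the same lemma, for rational $b_i\geq0$ and $\Delta=\sum b_iD_i$, we have
\begin{equation}\label{eq:cone}
\Big(Y,\sum b_i\ddiv f_{D_i}\Big)\text{ is lc at }o\iff(X,\Delta)\text{ is lc and }-(K_X+\Delta)\text{ is nef}.
\end{equation}
Taking $\Delta=B$ gives $\lct(\mm)\geq|B|$. So, $\lct(\mm)\geq2$ by Lemma~\ref{lem:gap} over $\bar K$.

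Let $f_{D_1},\dots,f_{D_r}$ be homogeneous generators of $\mm$ over $K$. The summation formula for multiplier ideals on a normal $\qq$-Gorenstein variety~\cite{Tak06,JM08} reads
\[
\mathcal J(\mm^s)=\sum_{b_1+\dots+b_r=s}\mathcal J\big(f_{D_1}^{b_1}\cdots f_{D_r}^{b_r}\big).
\]
For $s<2$, the left side is trivial at $o$, and hence so is some summand. The vectors $(b_i)$ for which $(Y,\sum b_i\ddiv f_{D_i})$ is lc at $o$ form a rational polytope. Therefore, this polytope has a rational point with $\sum b_i\geq2$. By~\eqref{eq:cone}, we may take $B'=\sum b_iD_i$.
\end{proof}

\section{Twisted families of Fano threefolds}

In this section, we study the klt Fano threefold
\[
F=\{x^2+y^3+z_1^7+z_2^7=w^{42}\}\subset\pp(21,14,6,6,1).
\]
It is well formed and quasi-smooth, with $\omega_F\simeq\mathcal O_F(-6)$. It is also a finite quotient of the Fermat threefold of degree $42$, so $\dim\Cl(F)_\qq=1$. The group $\mu_2\times\mu_3\times\mu_7^2$ acts on $F$ by scaling $x,y,z_1,z_2$. Let $G\simeq\mu_7$ be the factor that scales $z_1$. For a field $L\supset\cc$ and $t,p\in L^*$, we consider the twisted form
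\[
F_{t,p}=\{x^2+y^3+tz_1^7+z_2^7=pw^{42}\}\subset\pp(21,14,6,6,1)_L.
\]
Multiplying $p$ by a $42$nd power does not change its isomorphism class.

\subsection{Fibrations on the twisted forms}

\begin{lemma}\label{lem:equiv}
There is no $G$-equivariant dominant map $F\dashrightarrow Y$, with $\dim Y\in\{1,2\}$, whose general fibers have uniruled components.
\end{lemma}

\begin{proof}
Suppose that there is one. After passing to the Stein factorization, the relative maximal rationally connected fibration, and an equivariant resolution, we may assume that it is a morphism with rationally connected general fiber. The divisor $D=\{z_1=0\}$ is fixed pointwise by $G$. It is birational to a K3 surface, so it is not uniruled. By (F2), $D$ dominates $Y$. Hence, $G$ acts trivially on $Y$ and faithfully on the general fiber.

If $Y$ is a curve, the general fiber is a rational surface. As $D$ is not uniruled, it cuts out a pointwise fixed curve of positive genus on this surface. However, a plane Cremona transformation of prime order that fixes such a curve has order at most $5$~\cite{dF04,BB04}.

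If $Y$ is a surface, the general fiber is $\pp^1$. The group $G$ acts on the tangent lines at its two fixed points by inverse, hence distinct, characters. It acts on the normal bundle of $D$ by a single character. Thus, $D\to Y$ is birational. This is impossible, since $Y$ is rationally connected.
\end{proof}

\begin{lemma}\label{lem:solid}
Let $L$ be finitely generated over $\cc$. Assume that $L$ has a divisorial valuation $\nu$ with $\nu(t)=1$ and $\nu(p)=0$. Then, $F_{t,p}$ has no RC fibration over $L$ onto a curve or a surface.
\end{lemma}

\begin{proof}
Assume that such a fibration exists, and let $M\subset L(F_{t,p})$ be the function field of its base. Let $L'=L(s)$ with $s^7=t$. This extension is totally ramified at $\nu$, so its Galois group acts trivially on the residue field $\kappa$. Put $\zeta=sz_1$. The equation
\[
x^2+y^3+\zeta^7+z_2^7=p
\]
defines a smooth affine model of $F_{t,p}\otimes L'$ over the valuation ring. Its special fiber gives a Galois invariant divisorial valuation $v$ of $L'(F_{t,p})$. Over $\bar\kappa$, this fiber is the open subset $w\neq0$ of $F$, and the Galois group acts on it as $G$.

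The residue field of $v$ on $M(s)$ is Galois stable. By (F2), its transcendence degree over $\kappa$ equals that of $M$ over $L$, and the corresponding map from the special fiber has uniruled general fibers. This contradicts Lemma~\ref{lem:equiv} over $\bar\kappa\simeq\cc$.
\end{proof}

\subsection{Bad reduction}

\begin{lemma}\label{lem:reduction}
Let $\Gamma$ be a smooth complex curve, not necessarily complete, and let $t,p\in\cc(\Gamma)^*$. Assume that $F_{t,p}$ is birational to the generic fiber of a smooth projective morphism $\mathcal V\to\Gamma$. Then, $p$ has even order at every point of $\Gamma$.
\end{lemma}

\begin{proof}
\textit{Step 1:} We compute the cohomology of a resolution of $F$.

The threefold $F$ is transversal to the torus orbits of the ambient space. Its singular locus consists of the two rational curves $\{w=x=0\}$ and $\{w=y=0\}$ and the point $\{w=z_1=z_2=0\}$. Hence, a toric resolution of the ambient space induces an equivariant resolution $\widetilde F\to F$ with rational exceptional divisors. As $F$ has quotient singularities, it follows that $H^3(\widetilde F,\qq)=H^3(F,\qq)$.

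We use the description of the cohomology of Fermat varieties~\cite[Theorem I]{Shi79}. The space $H^3(F,\cc)$ is the sum of one-dimensional eigenspaces, one for each character
\[
(1,a,i,j)\in\zz/2\times\zz/3\times(\zz/7)^2,\qquad1\leq a\leq2,\quad1\leq i,j\leq6.
\]
The Hodge type of this eigenspace is $(3-q,q)$, where $q=\lfloor\frac12+\frac a3+\frac{i+j}7\rfloor$. In particular, the involution $x\mapsto-x$ acts by $-1$.

\medskip
\textit{Step 2:} We show that the intermediate Jacobian $J$ of $\widetilde F$ is not a product of Jacobians of curves, as a principally polarized abelian variety.

Assume that it is. Automorphisms of $J$ permute its indecomposable factors~\cite[\S3]{CG72}. The three coordinate generators of $\mu_3\times\mu_7^2$ have prime order and no non-zero invariants in $H^1(J,\cc)$. So, each of them preserves every factor. Let $J(C)$ be the factor that contains the character $(1,1,1,6)$. It contains all twelve Galois conjugates of this character. These are exactly the characters with $i+j=7$. Thus, $g(C)\geq6$.

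By the Torelli theorem, the action of the odd order group $\mu_3\times\mu_7^2$ on $J(C)$ comes from an action on $C$. We have $C/\mu_3\simeq\pp^1$, and $\mu_7^2$ cannot act faithfully on $\pp^1$. Hence, a subgroup of order $7$ acts trivially on $C/\mu_3$, and so on $C$. This subgroup must be the diagonal. Therefore, $H^1(C,\cc)$ consists of exactly these twelve characters. For them, Step 1 gives $q=a$. This means that $\mu_3$ acts on $H^0(C,K_C)$ by non-trivial scalars. Then, the canonical map of $C$ factors through the triple cover $C\to C/\mu_3$, which is impossible.

\medskip
\textit{Step 3:} We compare monodromies.

Over an open subset of $\Gamma$, the variety $F_{t,p}$ is birational to a fiber bundle $\mathcal F$ with fiber $\widetilde F$. Its monodromy in $\mu_2\times\mu_3\times\mu_7^2$ is that of $(p^{1/2},p^{1/3},(p/t)^{1/7},p^{1/7})$. Let $\ell$ be a small loop around a point where $p$ has odd order. By Step 1, $\ell^{21}$ acts by $-1$ on $H_1(J,\qq)$.

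After shrinking the open subset, there is a smooth family $\mathcal Y$, obtained from $\mathcal V$ by blowing up smooth centers, with a birational morphism to $\mathcal F$. At a base point $s$, both $J$ and $J(\mathcal V_s)$ are monodromy invariant principally polarized factors of $J(\mathcal Y_s)$. The complement of $J(\mathcal V_s)$ is a product of Jacobians~\cite[\S3]{CG72}. By Step 2 and the uniqueness of indecomposable factors, $J$ and $J(\mathcal V_s)$ share a non-zero factor. But $\ell$ acts trivially on the homology of $J(\mathcal V_s)$, since $\mathcal V$ is smooth over all of $\Gamma$. This is a contradiction.
\end{proof}

\subsection{Rigidity of the families}

\begin{lemma}\label{lem:bounded}
For each $n$, there is a constant $C(n)$ satisfying the following. Let $V$ be a terminal projective variety of dimension at most $n$ that is isomorphic in codimension one to a terminal weak Fano variety. Let $V\to S$ be a contraction, with $\dim S>0$, whose general fiber is a Fano threefold. Then, through a general point of $S$ there is a smooth locally closed curve $\Gamma$, with $b_1(\Gamma)\leq C(n)$, over which $V$ is birational to a smooth projective family.
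\end{lemma}

\begin{proof}
Let $d=\dim V$, and let $V'$ be the weak Fano variety. By~\cite[Theorem 1.1]{Bir21}, $V'$ belongs to a bounded family. So, $|-NK_{V'}|$ is free for some $N\geq2$ that depends only on $n$. Let $D$ be the strict transform on $V$ of a general member. Then, $(V,\frac1ND)$ is a $\frac1N$-lc log Calabi--Yau pair with big boundary. By~\cite[Corollary 1.2]{Bir21}, $V$ has a very ample divisor $A$ with $A^d$ bounded.

On a common resolution, let $P$ be the pull-back of $-NK_{V'}$. It is nef, big, and Cartier. Adjunction to a curve section of $V$ gives
\[
P\cdot A^{d-1}=-NK_V\cdot A^{d-1}\leq N(d+1)A^d.
\]
By the Hodge type inequalities, $P^{d-1}\cdot A$ is bounded as well. By Siu's criterion, $\ell P-A$ is big for a bounded integer $\ell$ (see~\cite[\S1.6 and Theorem 2.2.15]{Laz04}). Thus, $-\ell NK_V-A$ is big on $V$. For a general fiber $\Phi$ of $V\to S$, we get $A^3\cdot\Phi\leq(\ell N)^3(-K_\Phi)^3$. This is bounded, because $\Phi$ is a terminal Fano threefold.

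Every irreducible deformation of $\Phi$ in $V$ is contracted by $V\to S$. Hence, $V\to S$ is birational to the universal family over a component of the Chow variety of cycles of bounded degree on $V$. These universal families form a bounded family. We resolve them and apply generic smoothness and Noetherian induction. This gives an open subset $S^\circ\subset S$, belonging to a bounded family of quasi-projective varieties, over which $V$ is birational to a smooth projective family. We take for $\Gamma$ a general curve section of $S^\circ$.
\end{proof}

\begin{proposition}\label{prop:rigid}
Let $Z$ be a smooth complex projective variety, and let $A$ be a big and base point free divisor on $Z$. Let $t\in\cc(Z)$ vanish to order one along some prime divisor. For $N\gg0$, take a general section $p\in H^0(Z,42NA)$, and let $X\to Z$ be a projective morphism with generic fiber $F_{t,p}$. Then, every RC fibration $X\dashrightarrow Y$ with $\dim Y<\dim X$ factors through $Z$.
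\end{proposition}

Here, $p$ is viewed as a function by trivializing $NA$ at the generic point of the given prime divisor.

\begin{proof}
Set $L=\cc(Z)$ and $n=\dim X$. As $p$ is general, Lemma~\ref{lem:solid} applies. Consider Mori fiber spaces $V/S$ with terminal singularities and function field $\cc(X)$. By that lemma, $\cc(S)\supset L$ implies $\cc(S)=L$. Running the MMP on a resolution of $X$ over $Z$, we get one with $\cc(S)=L$. Running it over $Y$, we get one with $\cc(S)\supset\cc(Y)$. These two are connected by Sarkisov links~\cite{HM13}, \cite[Theorem 4.28]{BLZ21}. So, it suffices to show that a link from $V_1/S_1$ to $V_2/S_2$ with $\cc(S_1)=L$ also has $\cc(S_2)=L$.

The link is defined over a variety $T$, with contractions $S_i\to T$. If $\dim T=\dim S_1$, then $\cc(S_2)\supset\cc(T)=L$ and we are done. Assume that $\dim T<\dim S_1$. Then, $V_1\to T$ is a rank two fibration in the sense of~\cite{BLZ21}. By~\cite[Corollary 3.6]{BLZ21}, its general fiber is isomorphic in codimension one to a terminal weak Fano variety. We apply Lemma~\ref{lem:bounded} to the fiber of $V_1\to S_1$ over a very general point of $T$. We obtain a curve $\Gamma$ through a very general point of $Z$, with $b_1(\Gamma)\leq C(n)$, over which $X$ is birational to a smooth projective family. By Lemma~\ref{lem:reduction}, the double cover of $\Gamma$ defined by $\sqrt p$ is \'etale. Hence, its components have genus at most $C(n)$.

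Let $\widetilde Z\to Z$ be the double cover branched along the smooth divisor $\{p=0\}$. We have found a curve $\widetilde\Gamma$ of geometric genus $g\leq C(n)$ through a very general point of $\widetilde Z$. Such a curve moves in a covering family, so $2g-2\geq K_{\widetilde Z}\cdot\widetilde\Gamma$. The divisor $K_{\widetilde Z}$ is the pull-back of $K_Z+21NA$. Fix $N_0$ such that $|K_Z+N_0A|\neq\emptyset$. Since $A\cdot\widetilde\Gamma\geq1$, we get
\[
2C(n)-2\geq21N-N_0.
\]
This fails for $N\gg0$.
\end{proof}

\section{Proof of the theorems}

\subsection{Pairs of arbitrary index}
Let $Y\dashrightarrow Z$ be an RC fibration of relative dimension $d\geq1$. We call it \emph{split} if it is birational over $Z$ to $Z\times\pp^1$. Its \emph{weight} is $1$ if it is split, and $\theta(d)$ otherwise. The following statement implies Theorems~\ref{thm:main} and~\ref{thm:length}.

\begin{theorem}\label{thm:weights}
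Let $(X,B,\mathbf M)$ be a generalized log Calabi--Yau pair over $K$. There is a chain $X=X_0\dashrightarrow\dots\dashrightarrow X_r$ of RC fibrations over $K$, each of positive relative dimension, whose total weight is at least $\gamma(X,B)$.
\end{theorem}

\begin{proof}
We use induction on $n=\dim X$. If $\gamma(X,B)=0$, we take $r=0$. Otherwise, we pass to a $\qq$-factorial dlt modification~\cite[Lemma 4.5]{BZ16}. As $B\neq0$, the divisor $K_X$ is not pseudo-effective. By~\cite{BCHM10} and Lemma~\ref{lem:gamma}.(1), we may assume that there is a Mori fiber space $X\to Z$.

First, assume that $\dim Z>0$. The induction hypothesis applies to the generic fiber, over $K(Z)$, and to the base, by (F3). The chain for the generic fiber ends with a rationally connected variety over $K(Z)$. If this variety is not a point, we append its structure map. The result is a chain from $X$ to $Z$, which we concatenate with the chain for $Z$. Lemma~\ref{lem:gamma}.(2) gives the required inequality.

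Now, assume that $Z$ is a point. Then, $(X,B)$ is lc, $-(K_X+B)$ is nef, and $\gamma(X,B)\leq\max\{0,|B|-1\}$. If $|B|-1\leq\theta(n)$, the chain $X\to\Spec K$ works. So, let $|B|>1+\theta(n)$.

If $n=1$, then $\deg B\leq2$ and $|B|>1$. Hence, some component of $B$ has degree one, and $X\simeq\pp^1$. The weight of $X\to\Spec K$ is $1\geq|B|-1$.

If $n\geq2$, there is an lc pair $(X,B')$ with $-(K_X+B')$ nef and $|B'|\geq\max\{2,|B|\}$. Indeed, if $|B|<2$, then $n\leq3$ and Proposition~\ref{prop:gap} applies. Adding a general ample $\qq$-divisor if necessary, we may assume that $(X,B')$ is log Calabi--Yau. Proposition~\ref{prop:fibration} now reduces the statement to the case $\dim Z>0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:length}]
We apply Theorem~\ref{thm:weights} to the crepant models of $(X,B)$. The total weight of a chain takes finitely many values. Hence, some chain has total weight at least $n-c$, where $c=\bar c_{\rm bir}(X,B)$. Each weight is at most one, so the chain has at least $n-c$ steps. By (F1), this proves Theorem~\ref{thm:length}.

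Appending the maximal rationally connected fibration of $X_r$ if necessary, we may assume that the chain ends with $W$. Let $k$ be the number of split steps, and let $d_1,\dots,d_s$ be the relative dimensions of the other steps. Put $f=\sum d_i$, so that $n=\dim W+k+f$. From $n-c\leq k+\sum\theta(d_i)$, we obtain
\begin{equation}\label{eq:final}
c-\dim W\geq\sum_{i=1}^s\big(d_i-\theta(d_i)\big)\geq\tfrac{13}{18}f.
\end{equation}
It remains to move the split steps to the end. Suppose that $X_{i+1}\dashrightarrow W\times(\pp^1)^j$ is an RC fibration. By (F1), so is its composition with $X_i\dashrightarrow X_{i+1}$. If this step is split, we instead take the product with $\pp^1$, which is an RC fibration $X_i\dashrightarrow W\times(\pp^1)^{j+1}$. Descending induction on $i$ gives an RC fibration $X\dashrightarrow W\times(\pp^1)^k$ of relative dimension $f$. Finally, \eqref{eq:final} implies that $k\geq n-\frac{18}{13}c$.
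\end{proof}

\subsection{Pairs that attain the bound}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We construct log Calabi--Yau pairs $(\widetilde X_j,\widetilde B_j)$ with an action of $G=\mu_7$, and we set $X_j=\widetilde X_j/G$. We start with $\widetilde X_0=(\pp^1)^k$ and its toric boundary, where $G$ scales the first coordinate $s$. Put $t=s^7$.

\medskip
\textit{Step 1:} We construct $\widetilde X_j$ from $\widetilde X_{j-1}$.

Let $A$ be very ample on $X_{j-1}$, let $N\gg0$, and let $p\in H^0(X_{j-1},42NA)$ be general. We pull $A$ and $p$ back to $\widetilde X_{j-1}$. Consider the $\pp(21,14,6,6,1)$-bundle over $\widetilde X_{j-1}$ in which $x,y,z_1,z_2,w$ take values in $21NA$, $14NA$, $6NA$, $6NA$, and $0$. In it, define
\[
\widetilde X_j=\{x^2+y^3+z_1^7+z_2^7=pw^{42}\}.
\]
The projection $\pi\colon\widetilde X_j\to\widetilde X_{j-1}$ is flat, with normal integral fibers. Hence, $\widetilde X_j$ is normal. It is rationally connected by (F1). We let $G$ act on the base and scale $z_1$ by the same character as $s$. In terms of the invariant function $z_1/s$, the generic fiber of $X_j\to X_{j-1}$ is $F_{t,p}$. We set
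\[
\widetilde B_j=E+\tfrac56D+\pi^*\widetilde B_{j-1},\qquad E=\{w=0\},\quad D=\{z_2=0\}.
\]

\medskip
\textit{Step 2:} We show that $(\widetilde X_j,\widetilde B_j)$ is log Calabi--Yau.

In the chart $w=1$, consider the relative form
\[
\omega=\operatorname{Res}\frac{dx\wedge dy\wedge dz_1\wedge dz_2}{x^2+y^3+z_1^7+z_2^7-p}.
\]
It takes values in $5NA$, since $21+14+6+6-42=5$, and its divisor is $-6E$. The coordinate $z_2$ takes values in $6NA$ and has divisor $D-6E$. So, $\omega^{\otimes6}/z_2^5$ is an untwisted relative pluricanonical form with divisor $-6E-5D$. This gives
\[
K_{\widetilde X_j}+\widetilde B_j\sim_\qq\pi^*\big(K_{\widetilde X_{j-1}}+\widetilde B_{j-1}\big)\sim_\qq0.
\]

The form is compatible with base change. Thus, we may check log canonicity after replacing the base with a log resolution and its log pull-back boundary. By Bertini's theorem, $\{p=0\}$ is then smooth and transversal to this boundary. Locally over the base, consider the hypersurface in $(\mathbb A^5\setminus0)\times(\text{base})$ defined by our equation. We claim that it is smooth, and that $E$, $D$, and the boundary of the base form an snc divisor on it. Where $(x,y,z_1)\neq0$, we solve for one of these variables. Where $x=y=z_1=0$ and $z_2\neq0$, we solve for $z_2$, and the point is not on $D$. At the remaining points, we have $w\neq0$, and we solve for $p$. This proves the claim. Our variety is the quotient of this hypersurface by $\mathbb G_m$, acting with finite stabilizers and freely in codimension one. Hence, the pair is lc.

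\medskip
\textit{Step 3:} We bound the complexity.

Each component of $\widetilde B_j$ is $G$-invariant. A divisor fixed pointwise by $G$ lies over $s\in\{0,\infty\}$, so it has coefficient one in $\widetilde B_j$. Therefore, $\widetilde B_j$ descends to a log Calabi--Yau boundary $B_j$ on $X_j$ with the same coefficients, and $|B_j|=2k+\frac{11}6j$. The fibers of $\pi$ are integral and $\dim\Cl(F)_\qq=1$. So, $\dim\Cl(X_j)_\qq\leq\dim\Cl(\widetilde X_j)_\qq\leq k+j$. We conclude that
\[
c(X_m,B_m)\leq(k+3m)+(k+m)-\Big(2k+\tfrac{11}6m\Big)=\tfrac{13}6m.
\]

\medskip
\textit{Step 4:} We describe the birational towers for $X_m$.

The function $t$ defines an RC fibration $X_{j-1}\to\pp^1$, which has a section by~\cite{GHS03}. Hence, $t$ vanishes to order one along some prime divisor on a resolution of $X_{j-1}$. So, Proposition~\ref{prop:rigid} applies to every $X_j\to X_{j-1}$.

Let $Y$ be a variety in a birational tower for $X_m$. By (F1), $X_m\dashrightarrow Y$ is an RC fibration. Either it is birational, or it factors through an RC fibration $X_{m-1}\dashrightarrow Y$. Repeating this, we see that $Y$ is birational to some $X_j$ or is dominated by $X_0$. Thus, either $\dim Y\leq k$ or $\dim Y\equiv k\pmod3$. Every conic fibration in the tower therefore has source of dimension at most $k$. This proves (2).

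Finally, (2) and Theorem~\ref{thm:main} give $\bar c_{\rm bir}(X_m,B_m)\geq\frac{13}{18}\cdot3m=\frac{13}6m$. Together with Step 3, this proves (1).
\end{proof}

\subsection{Pairs of index one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Every crepant model with effective boundary has reduced boundary. By Lemma~\ref{lem:gamma}.(4), we may choose a model on which $\mathcal O(X\setminus B)^*/\cc^*$ has a basis $u_1,\dots,u_k$ with $k=n-c$. We may assume that $k>0$ and that $(X,B)$ is $\qq$-factorial and dlt. The $u_i$ remain units under crepant birational maps that only extract lc places.

By~\cite[Theorem 49]{KX16}, after such a map there is a contraction $X\to W$ with the following properties: every lc center dominates $W$, the pair is klt off $B$, and $B$ is the support of an effective relatively ample divisor. In particular, $X$ is of Fano type over $W$. By Lemmas~\ref{lem:graph} and~\ref{lem:tower}, we may further assume that $X$ and $W$ are $\qq$-factorial and that each $u_i$ is a morphism. Let $W_j$ be the Stein factorization of
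\[
X\to W\times(\pp^1)^j,
\]
given by $u_1,\dots,u_j$. Then, $W_0=W$, and each $W_j$ is of Fano type over $W$.

Let $\Phi$ be a general fiber of $X\to W$. All components of $B$ are horizontal, so the $u_i|_\Phi$ are multiplicatively independent modulo constants. The quasi-Albanese morphism of the klt locus of $(\Phi,B|_\Phi)$ is dominant with irreducible general fibers (\cite[Theorem 28]{Kaw81}, \cite[Theorem 1.2]{Zhu25}). The $u_i|_\Phi$ are pull-backs of characters, up to constants. So, the Stein factorization of $\Phi\to(\pp^1)^j$ is a finite toric cover of $(\pp^1)^j$. Hence, $W_j\to W_{j-1}\times\pp^1$ is finite and surjective. Moreover, the general fiber of $\pi\colon W_j\to W_{j-1}$ is a $\pp^1$ on which $u_j$ has a single zero and a single pole.

It follows that the reduced divisors $S_0=\{u_j=0\}$ and $S_\infty=\{u_j=\infty\}$ of $W_j$ are finite and birational over $W_{j-1}$. So, they are disjoint sections. Every component of a fiber of $\pi$ maps onto $\pp^1$, and thus meets both sections. As $R^1\pi_*\mathcal O_{W_j}=0$, the fibers contain no loops, so they are irreducible. Therefore, $\Cl(W_j)_\qq$ is generated by $S_0$ and by pull-backs from $W_{j-1}$. Inductively, $W_j$ is $\qq$-factorial and $\pi$ is a Mori fiber space. The preimages of $S_0$ and $S_\infty$ in $X$ lie in $B$. Hence, both sections have coefficient one in the induced boundary, and $\pi$ is a strict conic fibration.

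We complete the tower by applying Lemma~\ref{lem:tower} to $X\to W_k$. In coregularity zero, $W$ is a point, because it is dominated by a zero-dimensional lc center. Since the $u_i$ form a basis of the units, the toric covers above are then trivial, and $W_j=(\pp^1)^j$.
\end{proof}

\section{Examples and Questions}

\begin{example}\label{ex:terminal}
Let $n\geq2$, and let $H_1,\dots,H_{3n+3}$ be general hyperplanes in $\pp^n$. The log Calabi--Yau pair $(\pp^n,\frac13\sum H_i)$ is terminal and has complexity zero. A crepant model with effective boundary extracts no divisor, so it is isomorphic to $\pp^n$. Thus, no crepant model has a conic fibration. This is why Theorem~\ref{thm:main} allows all birational models of $X$.
\end{example}

\begin{example}
For small complexity, the first inequality in~\eqref{eq:final} is more precise than Theorem~\ref{thm:main}. Let $X$ be rationally connected of dimension $n\geq3$. If $c<\frac32$, then $f\leq1$, so $X$ is birational to a conic bundle over $\pp^{n-1}$. If $c<\frac{13}6$, then $f\leq2$, so $X$ is birational to a fibration in rational surfaces over $\pp^{n-2}$. By the case $m=1$ of Theorem~\ref{thm:sharp}, the last statement fails for $c=\frac{13}6$ in every dimension $n\geq4$.
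\end{example}

The tower in Theorem~\ref{thm:one} consists of morphisms, as does the one in~\cite{Mor24a}. In higher index, we change the boundary on generic fibers, and we only obtain rational maps. Theorem~\ref{thm:sharp} bounds the number of conic fibrations in both kinds of towers, but we do not know the answer to the following question.

\begin{question}
In the setting of Theorem~\ref{thm:main}, does $X$ have a birational model with a tower of Mori fiber spaces, all of them morphisms, of which at least $n-\frac{18}{13}c$ are conic fibrations?
\end{question}

\end{document}
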